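# Maximal cliques and a short proof of Naslund's bound for multiple forbidden distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naslund proved that $\big(0.7998\ldots\sqrt{(m+1)/k}+o(1)\big)^n$ colours are needed to colour $\mathbb R^n$ so that no $k+1$ points of one colour have all their distances in $\{1,\sqrt2,\dots,\sqrt m\}$. We give a one-page proof, for all $m$ and $k$ and with the same constant, that uses no tensors. It rests on one observation: within a colour class, the indicator function of a maximal clique is a polynomial of low degree.

## 1. Introduction

For a finite set $A\subset\mathbb R_{>0}$, let $\chi_k(\mathbb R^n,A)$ be the least number of colours in a colouring of $\mathbb R^n$ in which no $k+1$ points of the same colour have all their pairwise distances in $A$. This number does not change when $A$ is rescaled. Put
$$A_m=\{1,\sqrt2,\dots,\sqrt m\},\qquad \Gamma_\chi=\sqrt{\frac\pi2}\,\max_{u>0}\frac{1-e^{-u}}{\sqrt u}=0.79983\ldots$$

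**Theorem 1** (Naslund [11, Theorem 2]). *For all integers $m,k\ge1$, as $n\to\infty$,*
$$\chi_k(\mathbb R^n,A_m)\ge\left(\Gamma_\chi\sqrt{\frac{m+1}{k}}+o(1)\right)^n .$$

The same bound follows for $\overline\chi_k(\mathbb R^n;m)=\max_{|A|=m}\chi_k(\mathbb R^n,A)$. The case $k=1$ of that statement is [11, Theorem 1].

### Previous results

Frankl and Wilson [7] proved exponential growth for $m=k=1$. Raigorodskii [12] proved $\overline\chi_1(\mathbb R^n;m)\ge(c_1m)^{c_2n}$, and Berdnikov [3] showed that any $c_2<1/2$ is admissible. Kupavskii's upper bound $\chi_1(\mathbb R^n,A_m)\le(2\sqrt m+2+o(1))^n$ [9] shows that the order $\sqrt m$ in Theorem 1 is correct.

Recently, Akhiiarov, Koshelev, Kupavskii and Raigorodskii [1] obtained new numerical bounds for several prescribed distances by a polynomial method over formal power series. Davies [6] proved $\overline\chi_1(\mathbb R^n;m)\ge(2+o(1))^{mn}$ by transferring bounds for measurable colourings. His much longer argument supersedes Naslund's bound for $\overline\chi_1$. It uses widely separated distances, and does not give Theorem 1.

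I know of two earlier proofs of Theorem 1.

* **Naslund [11]** bounds clique-free sets using the partition rank of diagonal tensors, a "distinctness indicator", and an expansion over set partitions. He applies this to vectors of fixed composition. The constant $\Gamma_\chi$ then comes from an analysis of truncated theta functions and Poisson summation.
* **Kula, Omar, Stockwell and Xie [8]** extend the theorem from cliques to arbitrary graphs, and theirs is the simpler proof. They avoid theta functions by counting lattice points in a ball and then passing to a sphere. To bound a colour class they use either partition rank or a weighted form of the theorem of Correia, Sudakov and Tomon [5] on flattening ranks of semi-diagonal tensors.

### What is new

Both earlier proofs rest on a rank theorem for tensors of order $k+1$. We replace that whole part of the argument by Lemma 2, whose proof takes a few lines of linear algebra. We also remove the passage to a sphere.

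Section 2 is the complete proof of Theorem 1. Besides Fermat's little theorem, it uses only two standard facts.

* **(V)** A ball $B_R\subset\mathbb R^n$ of radius $R$ satisfies $(\operatorname{vol}B_R)^{1/n}=(1+o(1))R\sqrt{2\pi e/n}$ as $n\to\infty$.
* **(P)** The least prime greater than $y$ is $(1+o(1))y$ as $y\to\infty$. This follows from the prime number theorem.

Sections 3 and 4 are short complements and are not needed for Theorem 1. Section 3 recovers Naslund's finer bound for small $m$ from a one-line identity. Section 4 shows that the argument also handles arbitrary forbidden graphs.

Several ingredients are borrowed. Detecting distances modulo a prime is the Frankl–Wilson method [7], in the polynomial form of [2]. Treating $|x|^2$ as an extra variable is familiar from two-distance sets [10]. Averaging over translates goes back to Blichfeldt [4], and was applied to this problem in [8]. Our maximal cliques have an analogue in the proof of the theorem of [5], which starts from a nonzero tensor entry with as many distinct indices as possible.

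## 2. Proof of Theorem 1

Let $D$ be the lattice of vectors in $\mathbb Z^n$ with even coordinate sum. The function $Q(x)=|x|^2/2$ takes integer values on $D$. Given a prime $p$, call distinct points $x,y\in D$ *adjacent* if $p$ divides $Q(x-y)$.

**Lemma 2.** *Let $X\subset D$ be a finite set with no clique of size $k+1$. Let $V$ be the space of functions $X\to\mathbb F_p$ that are polynomials of degree at most $kp$ in the $n+1$ quantities $x_1,\dots,x_n,Q(x)$. Then*
$$|X|\le k\dim V\le k\binom{n+1+kp}{n+1}.$$

*Proof.* For each inclusion-maximal clique $C$ of $X$, define $f_C:X\to\mathbb F_p$ by
$$f_C(x)=\prod_{c\in C}\big(1-Q(x-c)^{p-1}\big).\tag{1}$$
Since $|C|\le k$ and $Q(x-c)=Q(x)-\langle x,c\rangle+Q(c)$, we have $f_C\in V$. By Fermat's little theorem, $f_C(x)=1$ if $x$ is equal or adjacent to each point of $C$, and $f_C(x)=0$ otherwise. As $C$ is maximal, $f_C$ is the indicator function of $C$.

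Choose from the functions $f_C$ a basis of their span. Every point of $X$ lies in a maximal clique, so some basis function is nonzero at that point. Thus $X$ is covered by at most $\dim V$ cliques, each with at most $k$ points. Finally, the binomial coefficient counts the monomials that span $V$. ∎

*Proof of Theorem 1.* Put $R=\sqrt{(m+1)p/2}$. The lattice $D$ has covolume $2$. Hence an open ball of radius $R$, with centre chosen uniformly in a fundamental cell of $D$, contains on average $\frac12\operatorname{vol}B_R$ points of $D$. Choose a ball containing at least this many, and let $S$ be the set of these points.

Distinct $x,y\in S$ satisfy $0<Q(x-y)<2R^2=(m+1)p$. So the distance between adjacent points of $S$ lies in $\sqrt{2p}\,A_m$. Therefore $S$ can be split into $\chi_k(\mathbb R^n,A_m)$ sets with no clique of size $k+1$, and Lemma 2 gives
$$\chi_k(\mathbb R^n,A_m)\ge\frac{\operatorname{vol}B_R}{2kM},\qquad M=\binom{n+1+kp}{n+1}.\tag{2}$$

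It remains to choose $p$. Let $u>0$ attain the maximum in the definition of $\Gamma_\chi$. Give each monomial of degree $d$ in $n+1$ variables the weight $e^{-ud}$. The $M$ monomials of degree at most $kp$ each have weight at least $e^{-ukp}$. Comparing with the total weight of all monomials gives
$$Me^{-ukp}\le(1-e^{-u})^{-n-1}.\tag{3}$$
Let $p$ be the least prime greater than $n/(2uk)$. By (P) and (V),
$$e^{-ukp/n}\to e^{-1/2},\qquad (\operatorname{vol}B_R)^{1/n}=(1+o(1))\sqrt{\frac{\pi e(m+1)}{2uk}}.$$
Taking $n$th roots in (2) and using (3), we obtain
$$\chi_k(\mathbb R^n,A_m)^{1/n}\ge(1+o(1))\sqrt{\frac{\pi e(m+1)}{2uk}}\;e^{-1/2}(1-e^{-u})=(1+o(1))\,\Gamma_\chi\sqrt{\frac{m+1}{k}}.\qquad∎$$

**Remark.** Inequality (2) holds for all $n,m,k\ge1$ and every prime $p$. The final factor $1+o(1)$ does not depend on $m$, and tends to $1$ whenever $n/k\to\infty$. So the last inequality remains true when $m$ varies arbitrarily with $n$ and $k=o(n)$.

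## 3. The finer bound

Naslund's numerical bounds for small $m$ and $k$ come from the following result. It follows from Lemma 2 with a different choice of $S$.

**Theorem 3** (Naslund [11, Theorem 3]). *Fix integers $m,k\ge1$ and $l\ge2$, and a real number $0<t<1$. Put*
$$\gamma=\frac{k}{m+1},\qquad \Theta=\sum_{j=1}^{l}t^{\gamma\binom j2},\qquad T=1+t+\dots+t^{l-1}.$$
*Then $\chi_k(\mathbb R^n,A_m)\ge(\Theta/T+o(1))^n$.*

*Proof.* Let $I$ consist of the first $l$ terms of the sequence $0,1,-1,2,-2,\dots$. On these terms, $2a^2-a$ takes the values $0,1,3,6,\dots,\binom l2$. For $0\le N\le n\binom l2$, put
$$S_N=\Big\{x\in I^n:\ \sum_i(2x_i^2-x_i)=N\Big\}.$$
Then $\sum_N|S_N|t^{\gamma N}=\Theta^n$, so we can fix $N$ with $|S_N|t^{\gamma N}\ge\Theta^n/(nl^2)$.

For $x,y\in S_N$ we have the identity
$$Q(x-y)=N-\sum_i\frac{(x_i+y_i)(x_i+y_i-1)}2 .$$
Each summand is a nonnegative integer, so $Q(x-y)$ is an integer not exceeding $N$. In particular, for a fixed $y\in S_N$, the translate $S=S_N-y$ lies in $D$.

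Let $p$ be the least prime greater than $N/(m+1)$. Then the distance between adjacent points of $S$ lies in $\sqrt{2p}\,A_m$. Since $N=O(n)$, fact (P) gives $kp=\gamma N+o(n)$.

Each coordinate takes at most $l$ values on $S$, so it satisfies a monic polynomial equation of degree $l$. For $X\subseteq S$, the space $V$ of Lemma 2 is therefore spanned by the monomials of degree at most $kp$ in which each $x_i$ has exponent less than $l$. Weighting monomials as in (3), with $t$ in place of $e^{-u}$, gives $t^{kp}\dim V\le T^n/(1-t)$. Hence
$$\chi_k(\mathbb R^n,A_m)\ge\frac{(1-t)\,t^{kp}\,|S_N|}{k\,T^n}\ge\frac{(1-t)\,t^{o(n)}}{knl^2}\left(\frac\Theta T\right)^n.\qquad∎$$

## 4. Other forbidden graphs

Following [8], let $\chi_H(\mathbb R^n,A)$ be the least number of colours needed to avoid a monochromatic copy of a graph $H$ with all edge lengths in $A$. Copies need not be induced.

Call $H$ *$r$-reducible* if it can be reduced to one vertex by repeatedly merging a vertex of current degree at most $r$ into any other vertex, discarding loops and repeated edges. For example, $K_{k+1}$ is $k$-reducible.

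**Theorem 4.** *Let $m,r\ge1$, and let $H$ be an $r$-reducible graph with at least one edge. Then*
$$\chi_H(\mathbb R^n,A_m)\ge\left(\Gamma_\chi\sqrt{\frac{m+1}{r}}+o(1)\right)^n.$$

*Proof.* Let $H=H_h,H_{h-1},\dots,H_1$ be the reduction, where $H_i$ has $i$ vertices. Let $X\subset D$ be a finite set with no copy of $H$, with adjacency as in Section 2. Define $f_C$ by (1) for every $C\subseteq X$.

Let $Y\subseteq X$ be nonempty. For some $i$, the set $Y$ contains a copy of $H_{i-1}$ but none of $H_i$. Say $H_{i-1}$ arises by merging $v$ into $w$, where $\deg v\le r$. Let $C$ be the set of points of the copy that represent the neighbours of $v$. Then $f_C=1$ at the point representing $w$. Also $f_C=0$ at every point of $Y$ outside the copy, since otherwise that point could represent $v$ in a copy of $H_i$. So the support of $f_C$ in $Y$ is nonempty and has fewer than $h$ points.

Starting with $Y=X$, delete this support and repeat until nothing is left. Each function obtained equals $1$ on the set deleted at its step and $0$ on all sets deleted later. These functions are therefore linearly independent. They have degree at most $rp$ in $x_1,\dots,x_n,Q(x)$, so
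$$|X|\le h\binom{n+1+rp}{n+1}.$$
Now repeat the proof of Theorem 1, with this bound in place of Lemma 2 and $r$ in place of $k$. The constant factor $h$ disappears on taking $n$th roots. ∎

For connected $H$, the main theorem of [8] has $\Xi(H)=\min\{d_2(H),\lambda(H)\}$ in place of $r$. Here $d_2(H)$ is the second largest degree, and $\lambda(H)$ is the largest minimum degree of a graph obtained from $H$ by identifying vertices.

Theorem 4 contains this bound. Merging every other vertex into a vertex of largest degree shows that $H$ is $d_2(H)$-reducible. Always merging a vertex of minimum degree shows that $H$ is $\lambda(H)$-reducible.

Theorem 4 can also be stronger. Every $d$-degenerate graph is $(d+1)$-reducible: fix a vertex $w$, and repeatedly merge into $w$ another vertex that has at most $d$ neighbours besides $w$. So $r=2$ works for all trees and $r=6$ for all planar graphs. In contrast, $\Xi$ is unbounded on trees, as a long path with many leaves attached at both ends shows.
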